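# ANTIFERROMAGNETS ON COMPLETE GRAPHS, FINITE EXTENSIONS IN THE THERMODYNAMIC LIMIT AND A PHASE TRANSITION FOR EXTENDIBILITY

Claude

*Autonomous unpublished manuscript*

We study how many spins can be added to a mean field antiferromagnet if the larger system is to be exchangeable and to have the original one as a marginal. Liggett, Steif and Tóth answered this for a fixed number of Ising spins and vanishing coupling. We show that in the thermodynamic limit there is a phase transition. The Curie–Weiss antiferromagnet with inverse temperature $\beta$ and field $h$ can be extended by a positive fraction of its size if $\beta<|h|+\pi/2$, and by at most one spin if $\beta>|h|+\pi/2$. In zero field and in strong fields, we find the exact threshold for extension by any given fraction. We also determine when the extension formula of Liggett, Steif and Tóth is valid. Finally, for all quadratic Hamiltonians with bounded vector spins, we obtain the sharp length of the longest extension at high temperature, uniformly in the number of spins.

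**1. Introduction.** An exchangeable sequence $(X_1,\dots,X_n)$ is *$l$-extendible* if it has the law of the first $n$ terms of an exchangeable sequence of length $l$. Let $L\ge n$ be the supremum of such $l$. For variables in $\mathbb R^s$, de Finetti's theorem shows that $L=\infty$ exactly for mixtures of product measures. When $L$ is finite, Diaconis and Freedman [3] bound the distance to such mixtures in terms of $n$ and $L$. Computing $L$ is an old problem; see Section 1 of Aldous [1]. There are general dual criteria [8], and for two-valued variables the question is a discrete moment problem [6, 7, 9]. These criteria leave a large family of inequalities to be checked.

Our main example is the antiferromagnetic Curie–Weiss Ising model, which gives $\sigma\in\{\pm1\}^n$ probability proportional to

$$\exp\Big\{h\sum_{i=1}^n\sigma_i-\frac1{2N}\Big(\sum_{i=1}^n\sigma_i\Big)^2\Big\},\qquad N>0. \tag{1.1}$$

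Liggett, Steif and Tóth ([9], Theorem 1.15) proved that, for *fixed* $n\geq2$ and $N\to\infty$, the threshold for $l$-extendibility is $l\sim N\cosh^2h$. In that limit the model converges to a product measure. In the thermodynamic limit one instead takes $N=n/\beta$ and lets $n\to\infty$. We write $L_n$ for the corresponding value of $L$. We know of no earlier sharp result on $L_n$.

THEOREM 1.1. *Fix $\beta>0$ and $h\in\mathbb R$.*

(a) *If $\beta<|h|+\pi/2$, then $\liminf_n L_n/n>1$.*

(b) *If $\beta>|h|+\pi/2$, then $L_n\le n+1$ for all large $n$. If also $h=0$, then $L_n=n$ for all large even $n$.*

*Remarks.* The bound $n+1$ cannot be improved, since for $h=0$ and odd $n$ one spin can always be added ([9], Proposition 1.18). The free energy does not see this transition, as it is analytic for all $\beta>0$. The obstruction comes from the zeros of $\cosh z$ at $\pm i\pi/2$ and is exponentially small in $n$.

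We next give the whole phase diagram for $h=0$. For $m>0$, put

$$f_x(z)=\frac{z^2}2-xz-m\log\cosh z,\qquad V(x)=\min_{z\in\mathbb R}f_x(z),$$

$$r(t)=\min_{0\le y<\pi/2}\Big\{t\Big(\frac\pi2-y\Big)-\frac{y^2}2-m\log\cos y\Big\},\qquad t\ge0 .$$

Call a measure $\tau$ on $I=[-\beta-m,\beta+m]$ *admissible* if it has mass $m$ and density at most $1/2$. Write $U^\tau(x)=-\int\log|x-y|\,d\tau(y)$. By the theory of constrained equilibrium measures of Rakhmanov [10] and Dragnev and Saff [4], a unique admissible $\lambda$ minimizes $\int(U^\tau+2V)\,d\tau$. Moreover, there is a constant $c_\lambda$ such that $b:=c_\lambda-U^\lambda$ satisfies

$$b\ge V\ \text{ on }\operatorname{supp}\lambda,\qquad b\le V\ \text{ on }\operatorname{supp}\big(\tfrac12dx|_I-\lambda\big). \tag{1.2}$$

These two supports are nonempty and cover $I$. They therefore meet, and $c_\lambda$ is unique. Define

$$\mathcal E(\beta,m)=\sup_{t>0}\,[r(t)-b(it)],\qquad 
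\beta_c(\kappa)=\sup\Big\{0<\beta<\frac1{\kappa-1}:\ \mathcal E\big(\beta,(\kappa-1)\beta\big)<0\Big\},$$

with $\sup\varnothing=0$.

THEOREM 1.2. *Let $h=0$ and $\kappa>1$.*

(a) *If $\beta<\beta_c(\kappa)$, then $L_n\ge\kappa n$ for all large $n$.*

(b) *If $\beta>\beta_c(\kappa)$, then $L_n<\kappa n$ for all large $n$.*

*Moreover, $0<\beta_c(\kappa)<1/(\kappa-1)$.*

*Remarks.* (i) It follows that $\beta_c$ is nonincreasing, and that $L_n/n$ converges to its generalized inverse for all but countably many $\beta$. Theorems 1.1 and 1.4 give $\beta_c(1+)=\pi/2$ and $\kappa\beta_c(\kappa)\to1$ as $\kappa\to\infty$.

(ii) The value $1/(\kappa-1)$ is what one obtains by requiring the sum of all spins in the extension to have nonnegative variance. For fixed $n$, that test gives the true threshold [9]. Here it never does.

Proposition 1.17 of [9] gives, for $h\ge0$, an explicit *signed* extension $Q$, which we recall in Section 2. The authors left open whether $Q\ge0$ throughout the asymptotic regime in which they prove that an extension exists. To cover their setting together with ours, say that a sequence of parameters is in the *regime* $(\beta,m)$ if $h$ is fixed and

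$$N\to\infty,\qquad n/N\to\beta\ge0,\qquad (l-n)/N\to m>0.$$

For $m\ge1$, let $x_*(m)=\sqrt{m^2-m}-\cosh^{-1}\sqrt m$. For $m<1$, let $x_*(m)$ be the unique $x>0$ with $\operatorname{Re}f_x(\omega(x))=V(x)$, where $\omega(x)$ is the nonreal critical point of $f_x$ specified in Lemma 3.2.

THEOREM 1.3. *Let $h\ge0$ and $\beta_1=h-m+x_*(m)$. In the regime $(\beta,m)$, the following hold for large $N$.*

(a) *If $\beta<\beta_1$, then $Q\ge0$, so the model is $l$-extendible. If $\beta>\beta_1$, then $Q$ takes a negative value.*

(b) *If $\beta>\beta_1>0$ and*

$$h+\beta_1-m>\Big(\frac{\pi^2}4+2m\log\frac{2e(\beta_1+m)}m\Big)^{1/2}, \tag{1.3}$$

*then the model is not $l$-extendible.*

*Remarks.* (i) The conditions $\beta_1>0$ and (1.3) hold for each $m$ when $h$ is large. They also hold for each $h>0$ when $m$ is small, since $x_*(0+)=\pi/2$. In these cases $\beta_1$ is the exact threshold for extendibility.

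(ii) For fixed $n$ and $m>1$, an extension exists when $h>\cosh^{-1}\sqrt m$. The threshold in $h$ for $Q\ge0$ is larger by $m-\sqrt{m^2-m}$, so the question from [9] has a negative answer. Part (a) also shows that the sufficient condition in Theorem 1.21 of [9] is sharp for $m\ge3/2$, and it gives the sharp condition for all other $m$.

We now turn to general spins. Let $\nu$ be a compactly supported probability measure on $\mathbb R^s$ with nonsingular covariance matrix $\Sigma$. Let $K$ be a symmetric matrix and let $J>0$. Consider the probability measure whose density with respect to $\nu^{\otimes n}$ is proportional to

$$\exp\{-\tfrac J2\,S_n\cdot KS_n\},\qquad S_n=x_1+\dots+x_n. \tag{1.4}$$

This includes the Curie–Weiss Potts, clock and Heisenberg models, with external fields absorbed into $\nu$. Let $\gamma$ be the largest eigenvalue of $\Sigma K$. If $\gamma\le0$, then $L=\infty$ by the Gaussian representation used for Theorem 1.2 of [9]. The next theorem covers all remaining cases.

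THEOREM 1.4. *Suppose $\gamma>0$. For every $\varepsilon>0$ there is $\eta>0$ such that, whenever $n\ge2$ and $nJ\le\eta$,*

$$\frac{1-\varepsilon}{\gamma J}\le L\le\frac{1+\varepsilon}{\gamma J}.$$

For Ising spins and fixed $n$, this recovers Theorem 1.15 of [9], by a different method. For $J=\beta/n$ with $\beta$ small, it gives extensions by a multiple of $n$. For all antiferromagnetic Potts models, these disappear at low temperature.

THEOREM 1.5. *Let $s\ge2$, let $K$ be positive definite, and let the support of $\nu$ be the vertex set of a simplex with the origin in its interior. If $J=\beta/n$ with $\beta$ sufficiently large, then $L=n$ for all large $n$.*

Our results do not give the exact Ising threshold in intermediate fields.

QUESTION 1.6. *What is the threshold in the regime $(\beta,m)$ when $h>0$ is too small for Theorem 1.3(b) to apply?*

Section 2 recasts the Ising problem as a deconvolution and studies $Q$. Section 3 shows that the failure of positivity is governed by one real-rooted polynomial, and proves Theorems 1.3 and 1.1. Theorem 1.2 is proved in Section 4. Section 5, which does not depend on the others, contains the proofs of Theorems 1.4 and 1.5.

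**2. A deconvolution problem and its basic solution.** In Sections 2–4 we take $h\ge0$, as we may by symmetry, and write $M=l-n\geq1$. For $j,k\in\mathbb Z$, put

$$u(x)=e^{-Nx^2/2},\qquad y_k=h+\frac{2k-n}N,\qquad x_j=h+\frac{2j-l}N .$$

We call the $x_j$ *sites*. Under (1.1), a configuration with $k$ minus signs has probability proportional to $u(y_k)$. The model is therefore $l$-extendible if and only if

$$2^{-M}\sum_{i=0}^M\binom Mi w(x_{k+i})=u(y_k),\qquad 0\le k\le n, \tag{2.1}$$

has a nonnegative solution $w$ on $\{x_0,\dots,x_l\}$. We then call $(n,M)$ *feasible*. For fixed $N$ and $h$,

$$(n,M)\text{ feasible}\ \Longrightarrow\ (n,M-1)\text{ and }(n-2,M)\text{ feasible}. \tag{2.2}$$

For the second conclusion, drop the first and last equations. The solutions of the homogeneous version of (2.1) are $(-1)^jq(x_j)$, where $q$ is a polynomial of degree less than $M$.

Call $X\subset\{x_0,\dots,x_l\}$ *alternating* if the indices of consecutive elements differ by odd numbers. Write $P(x)=\prod_{\xi\in X}(x-\xi)$. The following is a form of the moment criterion in Theorem 1.16 of [9].

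LEMMA 2.1. *Let $w$ be any real solution of* (2.1). *If $(n,M)$ is feasible, then*

$$\sum_{\xi\in X}\frac{p(\xi)w(\xi)}{|P'(\xi)|}\ge0 \tag{2.3}$$

*for every alternating $X$ and every polynomial $p\ge0$ with $|X|\ge M+1+\deg p$. Conversely, if* (2.3) *holds with $p=1$ for all alternating $X$ of size $M+1$, then $(n,M)$ is feasible.*

PROOF. A set $X$ is alternating exactly when $(-1)^jP'(x_j)$ has constant sign on $X$. Also, $\sum_X g/P'=0$ for polynomials $g$ of degree at most $|X|-2$. Hence the sum in (2.3) is the same for all solutions $w$, which proves the first claim.

For the converse, we need the half-spaces $\{q:w(x_j)+(-1)^jq(x_j)\ge0\}$ of an $M$-dimensional space to have a common point. By Helly's theorem it suffices to consider $M+1$ of them, indexed by a set $X$. The values of $q$ on $X$ are subject only to the relation $\sum_Xq/P'=0$. So we need numbers $v_j\ge0$ with

$$\sum_{x_j\in X}\frac{(-1)^jv_j}{P'(x_j)}=\sum_{x_j\in X}\frac{(-1)^jw(x_j)}{P'(x_j)}.$$

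If $X$ is not alternating, they exist because the coefficients take both signs. If $X$ is alternating, they exist by (2.3). □

For any $\chi>0$, define

$$\begin{aligned}W(x)&=\sqrt{\frac N{2\pi}}\int_{\chi-i\infty}^{\chi+i\infty}\frac{e^{N(z^2/2-xz)}}{(\cosh z)^{M}}\,\frac{dz}i\\
&=2^M\sum_{k\ge0}(-1)^k\binom{M+k-1}k\,u\Big(x+\frac{M+2k}N\Big).\end{aligned} \tag{2.4}$$

The series comes from expanding $(1+e^{-2z})^{-M}$. The averaging in (2.1) multiplies the integrand by $(\cosh z)^M$, so $W$ solves (2.1). This is the solution found in [9]: their $Q(j)$ is a positive multiple of $\binom lj W(x_{l-j})$.

Let $x_c=\max_{z\ge0}(m\tanh z-z)$. This equals $0$ for $m\le1$ and $x_*(m)$ for $m\ge1$. For $x\ge-x_c$, let $z(x)$ be the largest real solution of $z-m\tanh z=x$. For $x\ge0$ we have $V(x)=f_x(z(x))$. The function $V$ is even, strictly decreasing on $[0,\infty)$, and zero at the origin if $m\le1$. Since $0\le\log\cosh z\le|z|$,

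$$-(|x|+m)^2/2\le V(x)\le-x^2/2. \tag{2.5}$$

LEMMA 2.2. (i) *If $N\ge1$ and $m=M/N$, then $W(x)>0$ for all $x>-x_c$.*

(ii) *If $N\to\infty$ and $M/N\to m>0$, then $N^{-1}\log W\to V$ uniformly on bounded subsets of $(0,\infty)$.*

PROOF. Take $m=M/N$ and $x>-x_c$, so that $0<z(x)<x+m$. For $\chi>0$ and $0\le y\le\pi/2$, let $A(\chi,y)=\arg\cosh(\chi+iy)$. Then

$$\partial_\chi A=\frac{\sin2y}{\cosh2\chi+\cos2y},\qquad \partial_yA=\frac{\sinh2\chi}{\cosh2\chi+\cos2y}.$$

Thus $A$ is concave in $\chi$ and strictly convex in $y$, and $A/y$ increases from $\tanh\chi$ to $1$.

It follows that, for $0<y\le\pi/2$, the function $\operatorname{Im}f_x(\chi+iy)=y(\chi-x)-mA$ is convex in $\chi$, negative at $\chi=z(x)$ and nonnegative at $\chi=x+m$. It has a unique zero $\chi(y)\in(z(x),x+m]$, at which $\operatorname{Im}f_x'>0$. The function $\chi(y)$ is smooth and increasing, with $\chi(\pi/2)=x+m$. Its limit at $0$ solves $\chi-m\tanh\chi=x$, and so equals $z(x)$. The function $g(y)=f_x(\chi(y)+iy)$ is real, and

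$$g'=-(1+\chi'^2)\operatorname{Im}f_x'<0 .$$

In (2.4), take the line $\operatorname{Re}z=x+m$, and replace its part with $|\operatorname{Im}z|\le\pi/2$ by this curve and its conjugate. We obtain

$$W(x)=\sqrt{2N/\pi}\,\Big(\int_0^{\pi/2}e^{Ng(y)}dy+E\Big),$$

where $E$ comes from the vertical part. On a vertical line, $|\cosh z|$ is smallest at height $\pi/2$. Hence

$$|E|\le e^{Ng(\pi/2)}\int_{\pi/2}^\infty e^{-N(y^2-\pi^2/4)/2}dy\le\frac{2e^{Ng(\pi/2)}}{\pi N}\le\frac4{\pi^2N}\int_0^{\pi/2}e^{Ng(y)}dy .$$

This proves (i). It also shows that $N^{-1}\log W(x)$ lies between $g(1/N)$ and $g(0)$, up to $O(N^{-1}\log N)$.

Now let $x=x^{(N)}>0$ converge to $x'\ge0$, and let $M/N\to m$. The largest root $z(x)$ is jointly continuous in $x\geq0$ and $m$. Every limit point of $\chi(1/N)$ solves $\chi-m\tanh\chi=x'$ and is at least $z(x')$, so it equals $z(x')$. Both bounds therefore tend to $V(x')$, proving (ii). □

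**3. A real-rooted polynomial and the transition at $|h|+\pi/2$.**

3.1. *The difference of two solutions.* Since $u$ is even, $W(-x)$ also solves (2.1). We understand $W$ at negative sites by comparing the two solutions.

LEMMA 3.1. *There is a real polynomial $R$ of degree less than $M$ such that*

$$W(x_j)=W(-x_j)+(-1)^jR(x_j),\qquad j\in\mathbb Z. \tag{3.1}$$

*Unless $R\equiv0$, its zeros are real, simple and at least $2/N$ apart.*

PROOF. Let $C(s)=(s+1)\cdots(s+M-1)/(M-1)!$. It vanishes at $-1,\dots,-(M-1)$, and $C(-M-s)=(-1)^{M-1}C(s)$. So the series in (2.4) gives (3.1) with

$$R(x_j)=2^M\sum_{k\in\mathbb Z}(-1)^ku(y_k)\,C(k-j).$$

Let $Tp(s)=p(s+1)$, acting on polynomials of degree less than $M$. We have $u(y_k)=u(y_0)a^kd^{k^2}$ with $a>0$ and $d=e^{-2/N}$. By Jacobi's triple product identity,

$$\sum_{k\in\mathbb Z}(-1)^ka^kd^{k^2}T^k=\prod_{i\ge1}(1-d^{2i})(1-ad^{2i-1}T)(1-a^{-1}d^{2i-1}T^{-1}).$$

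By Hurwitz's theorem, it suffices to check that $1-cT$, for $c>0$, preserves the property of having real zeros at least $1$ apart. This fact belongs to the theory in [2], and we recall the argument.

By approximation, assume that the zeros $s_1<\dots<s_k$ of $p$ are more than $1$ apart. The ratio $p(s+1)/p(s)$ passes from $+\infty$ to $0$ on each interval $(s_i,s_{i+1}-1)$. It does so also on the arc from $s_k$ through $\infty$ to $s_1-1$. It thus takes the value $1/c$ on each of these $k$ arcs. This accounts for all zeros of $p-cTp$, the degree dropping by one if $c=1$. The arcs are separated by intervals of length $1$. □

LEMMA 3.2. *For each $m>0$ there is a function $\omega$, continuous on $\{\operatorname{Im}x\le0\}$ and analytic in the interior, such that*

$$\omega-m\tanh\omega=x,\qquad0\le\operatorname{Im}\omega\le\pi/2,\qquad \lim_{t\to\infty}\omega(-it)=i\pi/2 .$$

*Put $\rho(x)=\operatorname{Re}f_x(\omega(x))+\frac\pi2|\operatorname{Im}x|$. Then:*

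(i) *If $N\to\infty$ and $M/N\to m$, then $N^{-1}\log|R|\to\rho$ and $R'/(NR)\to i\pi/2-\omega$, locally uniformly in $\{\operatorname{Im}x<0\}$.*

(ii) *$\rho(-it)=r(t)$ for $t\ge0$.*

(iii) *On $\mathbb R$, the function $\rho$ is even and nondecreasing in $|x|$, with $|\rho'|\le\sqrt m$. Also, $\operatorname{Im}\omega(x)>0$ for $|x|>x_c$.*

PROOF. The value $W(-x)$ is given by the integral in (2.4) along $\operatorname{Re}z=-\chi$. Summing the residues at $i\theta_k$, where $\theta_k=\pi(k+\frac12)$, gives

$$R(x)=\sqrt{2\pi N}\sum_{k\in\mathbb Z}\varepsilon_ke^{-N\theta_k^2/2}G(x-i\theta_k),\qquad G(\xi)=\operatorname*{Res}_{\zeta=0}\frac{e^{N(\zeta^2/2-\xi\zeta)}}{(\sinh\zeta)^M}. \tag{3.2}$$

Here the $\varepsilon_k$ are constants of modulus $1$. The identity holds at all sites, and hence as an identity of polynomials.

For large $|\xi|$, the substitution $\zeta=-mv/\xi$ turns the phase $\zeta^2/2-\xi\zeta-m\log\sinh\zeta$ into

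$$m(v-\log v)+m\log(-\xi/m)+O(|\xi|^{-2})$$

near $|v|=1$. The phase therefore has a nondegenerate critical point $\zeta(\xi)\sim-m/\xi$. Its real part on the circle $|\zeta|=|\zeta(\xi)|$ has a unique, nondegenerate maximum at that point. By the saddle point method, $N^{-1}\log|G(\xi)|$ converges, locally uniformly for large $|\xi|$, to the real part of the critical value. This limit is

$$g(\xi)=m\log|\xi|+\text{const}+O(|\xi|^{-2}).$$

Fix a large $t$ and let $|x+it|<1$. Then

$$g(x-i\pi/2)-g(x+i\pi/2)=m\pi/t+O(t^{-2})>0.$$

Since $\deg G<M$, the maximum principle inside and outside the circle $|\xi|=t$ gives, for large $N$ and all $k$,

$$N^{-1}\log|G(x-i\theta_k)|\le g(x-i\pi/2)+C|\theta_k|/t .$$

So the term $k=0$ in (3.2) exponentially dominates the sum of the others. This proves (i) on the disc $|x+it|<1$, with $\omega(x)=i\pi/2+\zeta(x-i\pi/2)$.

By Lemma 3.1, the functions $R'/(NR)$ are analytic and locally uniformly bounded in the lower half-plane. By Vitali's theorem they converge there, and the limit defines $\omega$. The equation $(\omega-x)\cosh\omega=m\sinh\omega$ persists by analytic continuation. The spacing of the zeros gives $0\le\operatorname{Im}(R'/(NR))\le\pi/2+o(1)$. Hence $0<\operatorname{Im}\omega<\pi/2$, by the open mapping theorem. The derivative of $f_x(\omega(x))+i\pi x/2$ is $i\pi/2-\omega(x)$, so (i) follows by integration.

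The equation shows that $\omega$ is bounded on bounded sets. Its cluster set at a real point is connected and lies in a discrete set of solutions. So $\omega$ extends continuously to $\mathbb R$.

Finally, write $\omega=\chi+iy$ and $D=\cosh2\chi+\cos2y=2(\sinh^2\chi+\cos^2y)$. Then

$$\operatorname{Im}x=y-\frac{m\sin2y}D,\qquad\operatorname{Re}x=\chi-\frac{m\sinh2\chi}D .$$

If $\operatorname{Im}x<0$, the first equation gives $D<2m$, and hence $|\chi|<\sqrt m$. The second then shows that $\chi$ and $\operatorname{Re}x$ have opposite signs, or both vanish. At $x=-it$ we get $\chi=0$ and $m\tan y-y=t$. This equation characterizes the minimizer in the definition of $r(t)$, which proves (ii).

On $\mathbb R$ we have $\rho'=-\chi$ and $x\chi\le0$. The function $\rho$ is even, because it does not depend on $h$ and $|R|$ is even when $h=0$. If $y=0$ at a real $x$, then $x=\chi-m\tanh\chi$ and $x\chi\le0$ force $|x|\le x_c$. □

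If $m\ge1$, then $\rho(0)=r(0)=0$. If $m<1$, then $-\pi^2/8\le\rho(0)<0=V(0)$, so $x_*=x_*(m)$ is well defined and $\rho<V$ on $(-x_*,x_*)$. For every $m$ and real $x$, we conclude that

$$\rho(x)\ge-\pi^2/8,\qquad\text{and}\qquad\rho(x)>V(x)\ \text{ if }|x|>x_*. \tag{3.3}$$

As $m\to0$, we have $\rho\to-\pi^2/8$ and $V(x)\to-x^2/2$ locally uniformly, by Lemma 3.2 and (2.5). Hence $x_*(0+)=\pi/2$.

LEMMA 3.3. *Let $N\to\infty$ and $M/N\to m>0$. Then $|R(x)|\le e^{N(\rho(x)+o(1))}$ uniformly on bounded real sets. If $|x|>x_c$, there are sites $x_j\to x$ with*

$$(-1)^jR(x_j)\le-e^{N(\rho(x)-o(1))}.$$

PROOF. The upper bound follows from $|R(x)|\le|R(x-i\delta)|$ on letting $\delta\to0$.

Call a site *clear* if its distance from the zeros of $R$ is at least $1/(2N)$. At a clear site $\xi$, the spacing of the zeros gives

$$\frac1N\log\frac{|R(\xi-i\delta)|}{|R(\xi)|}=\frac1{2N}\sum_{R(s)=0}\log\Big(1+\frac{\delta^2}{(\xi-s)^2}\Big)\le\frac{\pi\delta}2+o(1).$$

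So $|R(\xi)|=e^{N(\rho(\xi)+o(1))}$ at clear sites. It remains to find a clear site with $(-1)^jR(x_j)<0$ in any small interval about $x$.

By Stieltjes inversion, $N^{-1}$ times the counting measure of the zeros converges vaguely to $(\frac12-\frac1\pi\operatorname{Im}\omega)\,dx$. Since $\operatorname{Im}\omega(x)>0$, the number of sites in the interval exceeds the number of zeros by a positive multiple of $N$.

Suppose that $(-1)^jR(x_j)>0$ at all clear sites of the interval. Each site that is not clear has its own nearby zero. So there are at least $j'-j-1$ zeros between consecutive clear sites $x_j$ and $x_{j'}$. By the signs of $R$, their number has the parity of $j'-j$, so there are at least $j'-j$. The number of zeros is then at least the number of sites minus a constant, a contradiction. □

3.2. *The formula and the transition.*

PROOF OF THEOREM 1.3. (a) The leftmost site $x_0$ tends to $h-\beta-m$. If $\beta<\beta_1$, this limit exceeds $-x_*$. For $m\ge1$, Lemma 2.2(i) then gives $W(x_j)>0$ for all $j\ge0$. For $m<1$, it gives $W\geq0$ on $[0,\infty)$. At the negative sites, the first term on the right of (3.1) dominates the second, since $\rho<V$ on $(-x_*,x_*)$.

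If $\beta>\beta_1$, choose $x\in(h-\beta-m,-x_*)$. By (3.1), (3.3) and Lemmas 2.2 and 3.3, there are sites $x_j\to x$ with

$$W(x_j)\le-e^{-N(\pi^2/8+o(1))}. \tag{3.4}$$

(b) By (2.2), we may take $\beta$ so close to $\beta_1$ that (1.3) holds with $\beta$ in place of $\beta_1$. Let $X$ consist of the site $x_j$ in (3.4) and $M$ consecutive sites ending at $x_l$ or $x_{l-1}$, whichever makes $X$ alternating. These $M$ sites lie to the right of $h+\beta-m-o(1)>0$. The $i$th of them, $\xi$, satisfies

$$\Big|\frac{P'(x_j)}{P'(\xi)}\Big|\le\frac{l^M}{(i-1)!\,(M-i)!}\le M\Big(\frac{2el}M\Big)^M .$$

By Lemma 2.2 and (2.5), their total contribution to $|P'(x_j)|\sum_XW/|P'|$ is at most

$$\exp N\Big\{m\log\frac{2e(\beta+m)}m-\frac{(h+\beta-m)^2}2+o(1)\Big\}.$$

This is outweighed by (3.4), so (2.3) fails. □

PROOF OF THEOREM 1.1. Part (a) follows from Theorem 1.3(a) with $m$ small, since $x_*(0+)=\pi/2$.

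For (b), put $a=\beta-h>\pi/2$. Suppose that $w\ge0$ solves (2.1) with $M=1$ or $2$, and let $p$ be a fixed polynomial of degree less than $M$. Multiply the $k$th equation by $(-1)^kp(y_k)$ and sum. All $w(x_j)$ with $M\le j\le n$ cancel. Each remaining $w(x_j)$ appears in the first or the last equation, and so is at most $4e^{-Na^2/2}$. Adding the Gaussian tails, we get

$$\sum_{k\in\mathbb Z}(-1)^kp(y_k)u(y_k)=O(e^{-Na^2/2}). \tag{3.5}$$

With $\varphi=\pi(Nh-n)/2$, Poisson summation gives

$$\sum_{k\in\mathbb Z}(-1)^ku(y_k)=\sqrt{2\pi N}\,e^{-N\pi^2/8}(\cos\varphi+o(1)),$$

$$\sum_{k\in\mathbb Z}(-1)^ky_ku(y_k)=\frac\pi2\sqrt{2\pi N}\,e^{-N\pi^2/8}(\sin\varphi+o(1)).$$

If $M=2$, at least one of these contradicts (3.5) for large $n$. If $h=0$ and $n$ is even, the first contradicts it already for $M=1$. □

**4. A constrained equilibrium problem and the threshold in zero field.** We first need a domination principle and a strict monotonicity property of $\mathcal E$.

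LEMMA 4.1. (i) *If $\tau$ is admissible, then $U^\tau+b\le\max_{\operatorname{supp}\tau}(U^\tau+V)$ throughout $\mathbb C$.*

(ii) *If $m<1$, $\beta<\beta'$ and $\mathcal E(\beta,m)\ge0$, then $\mathcal E(\beta',m)>0$.*

PROOF. (i) If $\tau=\lambda$, evaluate at a point common to the two supports in (1.2). Otherwise, let $F=\operatorname{supp}(\tau-\lambda)^+$. The function $U^\tau+b=c_\lambda+U^{\tau-\lambda}$ is continuous on the Riemann sphere and subharmonic off $F$. So it attains its maximum on $F$. But $F$ lies in both $\operatorname{supp}\tau$ and $\operatorname{supp}(\frac12dx|_I-\lambda)$, and $b\le V$ on the latter.

(ii) Use primes for the objects belonging to $\beta'$. Part (i) on $I'$, with $\tau=\lambda$, gives $b'\le b$.

Suppose $b'\equiv b$. Then $\lambda'=\lambda$, so $b\le V$ at the right endpoint of $I'$. On the other hand, $\lambda$ is symmetric by uniqueness, and $b\ge V$ at the largest point of its support. To the right of that point, $b$ increases and $V$ decreases. This is a contradiction. By the maximum principle, $b-b'>0$ off $I'$, including at $\infty$.

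The function $\Phi(t)=r(t)-b(it)$ is continuous on $[0,\infty]$, since $r(t)-m\log t$ converges. It remains to see that a nonnegative maximum of $\Phi$ is not attained at $0$. If $\Phi(0)\ge0$, then $b(0)\le r(0)<V(0)$, so $0\notin\operatorname{supp}\lambda$. Then $b(it)=b(0)+O(t^2)$, whereas $r'(0+)>0$. □

PROPOSITION 4.2. *Let $h=0$ and $\beta>0$. In the regime $(\beta,m)$, the following hold for large $N$.*

(a) *If $m<1$ and $\mathcal E(\beta,m)<0$, then $(n,M)$ is feasible.*

(b) *If $m<1$ and $\mathcal E(\beta_0,m)\ge0$ for some $\beta_0\in(0,\beta)$, then $(n,M)$ is not feasible.*

(c) *If $m>1$, then $(n,M)$ is not feasible.*

PROOF. For (c), use (2.2) to reduce to $n\in\{2,3\}$, and apply Theorem 1.4.

For (a) and (b), we may assume by (2.2) that $l$ is odd, changing $M$ by one if necessary. The sites are then the odd multiples of $1/N$, and $R$ is even by (3.1). Let $X$ and $p$ be as in Lemma 2.1. Apply (3.1) at the negative sites, and then the residue theorem in the left half-plane, where $pR/P=O(|x|^{-2})$. This gives

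$$\sum_{\xi\in X}\frac{p(\xi)W(\xi)}{|P'(\xi)|}=\sum_{\xi\in X}\frac{p(\xi)W(|\xi|)}{|P'(\xi)|}\ \pm\ \frac1{2\pi}\int_{-\infty}^\infty\frac{p(it)R(it)}{P(it)}\,dt, \tag{4.1}$$

with a sign that does not depend on $p$. The terms of the sum on the right are nonnegative.

We also use the following fact. If $N^{-1}\sum_{\xi\in X}\delta_\xi\to\tau$ weakly, then

$$N^{-1}\log|P'(\xi)|=-U^\tau(\xi)+o(1),\qquad N^{-1}\log|P(it)|=-U^\tau(it)+o(1), \tag{4.2}$$

uniformly for $\xi\in X$ and for bounded real $t$. Indeed, this is clear if the logarithm is truncated at distance $\delta$. By the spacing of the sites, the truncation changes each side by $O(\delta\log(1/\delta))+o(1)$.

(a) Suppose the claim fails. Then, along a subsequence, there are alternating sets $X$ of size $M+1$ for which (4.1) is negative with $p=1$. We may assume that $N^{-1}\sum_X\delta_\xi$ converges to a measure $\tau$, which is necessarily admissible. Put $\Lambda=\max_{\operatorname{supp}\tau}(U^\tau+V)$. By Lemma 2.2 and (4.2), the sum on the right of (4.1) is at least $e^{N(\Lambda-o(1))}$.

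Since $|R(it)|$ increases with $|t|$, Lemma 3.2 gives $|R(it)|\le e^{N(r(|t|)+o(1))}$ uniformly for $|t|\le t_1$, for any fixed $t_1$. By (4.2) and Lemma 4.1(i),

$$|R(it)/P(it)|\le e^{N(\Lambda+\mathcal E(\beta,m)+o(1))},\qquad|t|\le t_1 .$$

For $|t|\ge t_1$, the reality of the zeros gives

$$|R(it)|\le|R(it_1)|\,|t/t_1|^{M-1},\qquad|P(it)|\ge|t|^{M+1}\ge e^{-CN/t_1^2}|P(it_1)|\,|t/t_1|^{M+1}.$$

Choose $t_1$ with $C/t_1^2<-\mathcal E(\beta,m)$. The integral in (4.1) is then exponentially smaller than the sum, a contradiction.

(b) Choose $\beta'\in(\beta_0,\beta)$, and let $\lambda$ and $b$ now belong to $(\beta',m)$. By Lemma 4.1(ii), $\mathcal E(\beta',m)>0$.

We discretize $\lambda$. For $1\le i\le mN/2$, let $a_i$ be the least point with $\lambda[0,a_i]=i/N$. For larger $i$, set $a_i=a_{i-1}+2/N$. Since the density of $\lambda$ is at most $1/2$, the numbers $d_i=Na_i/2-i$ are nonnegative and nondecreasing. Put $k_i=i+2\lfloor d_i/2\rfloor$ and

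$$X=\{\pm(2k_i-1)/N:\ 1\le i\le\lceil(M+3)/2\rceil\}.$$

This set is symmetric and alternating, and $N^{-1}\sum_X\delta_\xi\to\lambda$. All its points are within $o(1)$ of $\operatorname{supp}\lambda$. Since $\beta'<\beta$, they lie in $\{x_0,\dots,x_l\}$ for large $N$.

Apply (4.1) with $p=1$ and with $p=x^2$. In both cases, the sum on the right is at most $e^{N(c_\lambda+o(1))}$, by (1.2), (4.2) and Lemma 2.2.

Both $R$ and $P$ are even and have only real zeros. Therefore $R(it)/P(it)$ is real and has one sign for all $t\ne0$. So there is no cancellation in the two integrals, and they have opposite signs. For some $\delta>0$ we have $r(t)+U^\lambda(it)>c_\lambda+2\delta$ on an interval of positive $t$. By Lemma 3.2 and (4.2), both integrals exceed $e^{N(c_\lambda+\delta)}$ in absolute value for large $N$. Hence one of the two choices of $p$ violates (2.3). □

PROOF OF THEOREM 1.2. Let $N=n/\beta$ and $M=\lceil(\kappa-1)n\rceil$.

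If $\beta<\beta_c(\kappa)$, there is $\beta'>\beta$ with $m'=(\kappa-1)\beta'<1$ and $\mathcal E(\beta',m')<0$. Keeping $N$, choose $(n',M')$ in the regime $(\beta',m')$ with $n'\equiv n\pmod2$. Proposition 4.2(a) and (2.2) give (a).

If $\beta>\beta_c(\kappa)$, choose $\beta_0\in(\beta_c(\kappa),\beta)$ and put $m_0=(\kappa-1)\beta_0$. If $m_0\ge1$, then $(\kappa-1)\beta>1$ and Proposition 4.2(c) applies. Otherwise $\mathcal E(\beta_0,m_0)\ge0$, and we use Proposition 4.2(b) in the regime $(\beta,m_0)$, followed by (2.2). This gives (b).

For small $\beta$, Theorem 1.3(a) shows that $(n,M)$ is feasible for large $n$. So $\beta_c(\kappa)>0$ by (b).

For the upper bound, let $m=(\kappa-1)\beta<1$ and $\alpha=\pi/(2\kappa)$. Let $\tau$ be uniform on $I$, so that its density is $\frac12-\frac\alpha\pi$. Both $U^\tau$ and $V$ are largest at $0$, and $V(0)=0$. Lemma 4.1(i) gives

$$b(it)\le U^\tau(0)-U^\tau(it)=\frac12\int\log(1+t^2/y^2)\,d\tau(y)\le t(\pi/2-\alpha).$$

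Suppose that $-m\log\cos\alpha>\alpha^2/2$. The convex function $m\tan y-y$ vanishes at $0$ and has positive integral over $[0,\alpha]$, so $t=m\tan\alpha-\alpha$ is positive. For this $t$, the minimum defining $r(t)$ is attained at $y=\alpha$. Hence

$$\mathcal E(\beta,m)\ge-\alpha^2/2-m\log\cos\alpha>0.$$

It follows that $(\kappa-1)\beta_c(\kappa)\le\alpha^2/(-2\log\cos\alpha)<1$. □

**5. General quadratic Hamiltonians.** To prove Theorem 1.4, we construct a nonnegative density whose marginal is correct up to an exponentially small error. We then remove the error without losing positivity.

PROOF OF THEOREM 1.4. After a linear change of variables, $\Sigma$ is the identity and $\gamma$ is the top eigenvalue of $K$. Put $N=1/(\gamma J)$ and $M=l-n$. It suffices to prove that $L/N\to1$ along any sequence with $n\ge2$ and $nJ\to0$. Along such a sequence, $n=o(N)$.

*Upper bound.* Let $e$ be a unit eigenvector of $K$ for $\gamma$. Given an extension, condition on $X_3,\dots,X_n$. The other $M+2$ variables remain exchangeable. The conditional law of $(X_1,X_2)$ is proportional to $e^{-Jx_1\cdot Kx_2}\tilde\nu(dx_1)\tilde\nu(dx_2)$, where $d\tilde\nu/d\nu=1+O(nJ)$. So $e\cdot X_1$ and $e\cdot X_2$ have conditional variance $1+o(1)$ and conditional covariance $-(1+o(1))/N$. The sum of the $M+2$ variables $e\cdot X_i$ has nonnegative conditional variance, whence $M+1\le(1+o(1))N$.

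*An approximate extension.* Now let $M/N\to m\in(0,1)$. Translate the spins so that $\nu$ has mean zero. The density (1.4) becomes a multiple of

$$u=\exp\{\theta\cdot S_n-\tfrac J2S_n\cdot KS_n\},\qquad|\theta|=O(nJ).$$

Let $Y$ and $Z$ be independent Gaussian vectors, with means $0$ and $\theta$ and covariance matrices $N^{-1}\mathrm{Id}$ and $J(\gamma\,\mathrm{Id}-K)$. Then $u=E\,e^{(Z+iY)\cdot S_n}$. Let

$$\psi(\zeta)=\log\int e^{\zeta\cdot x}d\nu(x)=\tfrac12\zeta\cdot\zeta+O(|\zeta|^3),$$

which is analytic near $0\in\mathbb C^s$. We use positive constants $\delta_1,\delta_2,\delta_3,\delta_4$, each chosen sufficiently small in terms of the preceding ones. Put $B=[-\delta_1,\delta_1]^s$. For real $a$ and $v$ with $|a|\le\delta_3$, define the real number

$$F(a,v)=E\big[1_{\{Y\in B\}}e^{N(a+iY)\cdot v-M\psi(a+iY)}\big]=\Big(\frac N{2\pi}\Big)^{s/2}\int_Be^{Ng(a+iy)}dy,$$

where $g(\zeta)=\frac12(\zeta-a)\cdot(\zeta-a)+v\cdot\zeta-\frac MN\psi(\zeta)$.

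The Hessian of $g$ is $(1-m)\mathrm{Id}+O(|\zeta|)+o(1)$. So, for small $\delta_1$,

$$\operatorname{Re}g(a'+iy)\le g(a')-c|y|^2\qquad(a'\text{ real},\ |a'|\le\delta_1,\ y\in B). \tag{5.1}$$

In particular, for all $v$,

$$|F(a,v)|\le Ce^{Na\cdot v-M\psi(a)}. \tag{5.2}$$

If $|v|\le\delta_2$, then $g$ has a real critical point $\zeta_0=O(|a|+|v|)$, with $g(\zeta_0)=O(|a|^2+|v|^2)$. Move the integration from $a+iB$ to $\zeta_0+iB$, one coordinate at a time. By (5.1), the boundary terms are $O(e^{N(C\delta_2^2-c\delta_1^2)})$. They are negligible compared with $e^{Ng(\zeta_0)}$ if $\delta_2$ is small. Laplace's method then gives, uniformly for $|a|\le\delta_3$ and $|v|\le\delta_2$,

$$F(a,v)=(1+o(1))\frac{e^{Ng(\zeta_0)}}{\sqrt{\det g''(\zeta_0)}}\ge c\,e^{-C_0N(|a|^2+|v|^2)}. \tag{5.3}$$

Define a symmetric function of $l$ spins by

$$w_0=1_{\{|S_l|\le\delta_2N\}}\,E\big[1_{\{|Z|\le\delta_3\}}F(Z,S_l/N)\big].$$

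By (5.3), $w_0\ge0$. Since $Z\to0$ in probability, we also have, for large $N$,

$$w_0\ge e^{-3C_0\delta_4^2N}\quad\text{on }G=\{|S_l|\le\delta_4N\}. \tag{5.4}$$

Let $\Pi$ denote integration of the last $M$ spins against $\nu$. All norms below are supremum norms over spins in $\operatorname{supp}\nu$, or the associated operator norms. Without the first indicator in $w_0$, the function $\Pi w_0$ would equal

$$E\big[1_{\{|Z|\le\delta_3,\,Y\in B\}}e^{(Z+iY)\cdot S_n}\big].$$

This differs from $u$ by an exponentially small amount, by Gaussian tail bounds, the Cauchy–Schwarz inequality and $Ee^{2Z\cdot S_n}=e^{o(N)}$.

By (5.2), the first indicator changes $\Pi w_0$ by at most

$$e^{o(N)}\sup_{|a|\le\delta_3}P_a(|S_M|>\delta_2N/2).$$

Here, under $P_a$, the spins are independent with law $e^{a\cdot x-\psi(a)}\nu(dx)$. They are bounded and have mean $O(\delta_3)$, so this too is exponentially small. Hence

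$$\|u-\Pi w_0\|\le e^{-c_1N} \tag{5.5}$$

for large $N$, where $c_1>0$ does not depend on $\delta_4$. Choose $\delta_4$ with $4C_0\delta_4^2<c_1$.

*Removing the error.* Every bounded symmetric function $\phi$ of $n$ spins has a Hoeffding decomposition [5],

$$\phi=\sum_{A\subset\{1,\dots,n\}}\phi_{|A|}(x_A).$$

Here $\phi_k$ is symmetric, has $\nu$-integral zero in each variable, and satisfies $\|\phi_k\|\le2^k\|\phi\|$. Let $H\phi$ be the same sum taken over all $A\subset\{1,\dots,l\}$ with $|A|\le n$. Then $\Pi H$ is the identity, and $\|H\|\le(2el/n)^n=e^{o(N)}$.

The function $\Pi1_{G^c}$ is uniformly exponentially small, again by the large deviation bound for bounded independent variables. So the operator $\Pi1_GH$ is within $1/2$ of the identity for large $N$, and has an inverse of norm at most $2$. Set

$$w=w_0+1_GH(\Pi1_GH)^{-1}(u-\Pi w_0).$$

Then $w$ is symmetric and $\Pi w=u$. The correction vanishes off $G$, and by (5.5) it has size at most $e^{-c_1N+o(N)}$. By (5.4), $w\ge0$. After normalization, $w\,d\nu^{\otimes l}$ is the required extension. □

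PROOF OF THEOREM 1.5. Let the vertices be $v_0,\dots,v_s$, with masses $\nu_0,\dots,\nu_s$. Let $\Gamma$ be the lattice generated by the $v_a-v_0$, and $\Gamma^*$ its dual. We claim that there is $\zeta\in\mathbb C^s$ such that

$$\sum_a\nu_ae^{-\zeta\cdot v_a}=0 \tag{5.6}$$

and such that $\operatorname{Im}\zeta$ has a unique nearest point in $2\pi\Gamma^*$ for the norm $(y\cdot K^{-1}y)^{1/2}$.

The vertices are affinely independent and there are at least three of them. So there is a nonempty open set of $y\in\mathbb R^s$ for which $0$ is interior to the convex hull of the numbers $e^{-iy\cdot v_a}$. Almost every such $y$ has a unique nearest point. Fix one, and choose positive $c_a$ with $\sum c_ae^{-iy\cdot v_a}=0$. Take $\operatorname{Im}\zeta=y$, and choose $\operatorname{Re}\zeta$ so that $\nu_ae^{-\operatorname{Re}\zeta\cdot v_a}$ is proportional to $c_a$. This proves the claim.

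Put $N=n/\beta$ and $u(y)=e^{-y\cdot Ky/(2N)}$. By Poisson summation,

$$\Theta:=\sum_{y\in nv_0+\Gamma}e^{\zeta\cdot y}u(y)=cN^{s/2}\sum_{k\in2\pi\Gamma^*}\varepsilon_k\exp\Big\{\frac N2(\zeta-ik)\cdot K^{-1}(\zeta-ik)\Big\},$$

where $|\varepsilon_k|=1$. The term of the nearest point dominates. Hence $|\Theta|\ge e^{-Cn/\beta}$ for large $n$. Here and below, the constants do not depend on $\beta$.

A symmetric function of the spins depends only on their sum. So an extension by one spin gives $w\ge0$ with

$$u(y)=\sum_a\nu_aw(y+v_a)$$

for every sum $y$ of $n$ vertices. Multiply by $e^{\zeta\cdot y}$ and sum over such $y$. By (5.6), the term $w(y')$ cancels whenever every vertex occurs in $y'$.

Each remaining $y'$ lies on the boundary of the simplex dilated by $n+1$. It therefore satisfies $|y'|\ge cn$, and also $w(y')\le Cu(y'-v_a)$ for some $a$. The points $y\in nv_0+\Gamma$ that were omitted from the sum satisfy $|y|\ge cn$ as well. Hence $|\Theta|\le e^{Cn-c'\beta n}$ for large $\beta$ and $n$. This contradicts the lower bound once $\beta$ is large enough. □
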